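\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\CLM}{C_{\mathrm{LM}}}
\newcommand{\CSC}{C_{\mathrm{SC}}}
\newcommand{\CM}{C_{\mathrm{M}}}
\newcommand{\LM}{I_{\mathrm{LM}}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{ce}{Counter-Example}

\begin{document}

\title{A Short Proof of the Counter-Example to the\\ Binary-Input Mismatched Decoding Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the result of Scarlett, Somekh-Baruch, Martinez and Guill\'en i F\`abregas (2015) that superposition coding can exceed the LM rate on a binary-input discrete memoryless channel. The original proof solves about $9\times10^{4}$ convex programs and uses a continuity estimate to interpolate between them. Here the input distribution is eliminated in closed form. The LM rate is then bounded using two tangent lines at one point, and the superposition coding rate using one small table. All of the original bounds are recovered for the same channel and metric, two of them with better constants, and the arithmetic can be checked on a pocket calculator.
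\end{abstract}

\section{Introduction}

In mismatched decoding, the decoder is fixed in advance and only the codebook may be designed \cite{Hui,CK,CN,Merhav}. The best-known achievable rate for this problem is the LM rate, which Balakirsky \cite{Bal} reported to be optimal for every binary-input discrete memoryless channel (DMC). Scarlett, Somekh-Baruch, Martinez and Guill\'en i F\`abregas \cite{SSMG} disproved this by a computer-assisted analysis of a channel with three outputs. The main difficulty is that the LM rate is not concave in the input distribution, so a local optimization does not bound it from above. In this paper, we prove their result without any numerical search.

The setup is as follows. A DMC $W(y|x)$ has finite alphabets $\Xc$ and $\Yc$, and a decoding metric $q(x,y)$ is given; all metrics in this paper are strictly positive. One of $M$ equiprobable codewords $\boldsymbol{x}^{(1)},\dotsc,\boldsymbol{x}^{(M)}\in\Xc^n$ is sent, and on receiving $\boldsymbol{y}$ the decoder outputs
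\begin{equation}
 \hat m=\arg\max_j\prod_{i=1}^n q(x_i^{(j)},y_i),
\end{equation}
with ties counted as errors. The mismatched capacity $\CM$ is the supremum of the rates $\frac1n\log M$ at which the error probability can be made to vanish as $n\to\infty$.

\subsection{Notation}

We write $Q\times W$ for the joint distribution of an input with law $Q$ and the resulting output. Subscripts indicate marginals, as in $P_Y$, or the underlying distribution, as in $\EE_P$ and $I_P(X;Y)$. We set $[z]^+=\max\{z,0\}$. Logarithms are natural, and rates are in nats per channel use.

\subsection{Achievability}

We use two published results. The first is the dual expression of Merhav \emph{et al.} \cite{Merhav} for the LM rate of Hui \cite{Hui} and Csisz\'ar and K\"orner \cite{CK}:
\begin{equation}
 \LM(Q)=\sup_{s\ge0,\,a(\cdot)}\sum_{x,y}Q(x)W(y|x)\log\frac{q(x,y)^se^{a(x)}}{\sum_{\bar x}Q(\bar x)q(\bar x,y)^se^{a(\bar x)}}.\label{eq:LM}
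\end{equation}
The optimized LM rate is $\CLM=\max_Q\LM(Q)$.

The second is the superposition coding rate \cite{SB,SMG}, which builds on the multiuser approach of Lapidoth \cite{Lap}. Fix a finite alphabet $\Uc$ and a distribution $Q_{UX}$, and let $P=Q_{UX}\times W$. Let $\mathcal{T}$ be the set of distributions $\Pt$ on $\Uc\times\Xc\times\Yc$ with
\begin{equation}
 \Pt_{UX}=Q_{UX},\qquad \Pt_Y=P_Y,\qquad \EE_{\Pt}[\log q(X,Y)]\ge\EE_P[\log q(X,Y)].
\end{equation}
Then $R_0+R_1$ is achievable whenever $R_0,R_1\ge0$ satisfy\footnote{In the arXiv version of \cite{SSMG}, the first term of \eqref{eq:R0} is misprinted as $I_{\Pt}(U;X)$. The derivation in Appendix~A of that paper has $I_{\Pt}(U;Y)$.}
\begin{align}
 R_1&\le\min_{\Pt\in\mathcal{T}:\ \Pt_{UY}=P_{UY}}I_{\Pt}(X;Y|U),\label{eq:R1}\\
 R_0&\le\min_{\Pt\in\mathcal{T}}\ I_{\Pt}(U;Y)+\big[I_{\Pt}(X;Y|U)-R_1\big]^+.\label{eq:R0}
\end{align}
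The supremum of $R_0+R_1$ over all of these choices is denoted by $\CSC$.

Following Csisz\'ar and Narayan \cite{CN}, one may also treat a pair of symbols as one letter, with channel $W(y_1|x_1)W(y_2|x_2)$ and metric $q(x_1,y_1)q(x_2,y_2)$. Let $\CSC^{(2)}$ be half of the value of $\CSC$ for this product channel. A code for the product channel is a code of twice the length for $W$, with the same decoder, so $\CM\ge\CSC^{(2)}$.

\subsection{Converse}

The claim in \cite{Bal} is that $\CM=\CLM$ whenever $|\Xc|=2$. After its refutation in \cite{SSMG}, valid single-letter upper bounds on $\CM$ were found in \cite{KG,SB2}. Recently, Scarlett \cite{Sca} located incorrect steps in the argument of \cite{Bal}, and also repaired a minor error in one of the lemmas of \cite{SSMG}. Both that paper and the survey \cite{Survey} take the counter-example from the computation in \cite{SSMG}, and we are not aware of another proof of it.

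\section{The Counter-Example}

The following statement is proved in Section~\ref{sec:proof}. The channel and metric are those of \cite{SSMG}.

\begin{ce}\label{ce:main}
Let $\Xc=\{0,1\}$ and $\Yc=\{0,1,2\}$, and, with rows indexed by $x$, let
\begin{equation}
 W=\begin{bmatrix}0.97&0.03&0\\0.1&0.1&0.8\end{bmatrix},\qquad
 q=\begin{bmatrix}1&1&1\\1&0.5&1.36\end{bmatrix}.\label{eq:channel}
\end{equation}
Then
\begin{equation}
 0.136874\le\CLM\le0.136890\label{eq:boundLM}
\end{equation}
and
\begin{equation}
 \CSC^{(2)}\ge0.1382.\label{eq:boundSC}
\end{equation}
In particular, $\CM>\CLM$.
\end{ce}

This contains the result of \cite{SSMG}, namely $0.136874\le\CLM\le0.136900$ and $\CSC^{(2)}\ge0.137998$. Before giving the proof, we comment on how the two arguments are related.

\paragraph*{Numerical Evaluations}
The upper bound in \cite{SSMG} is obtained by running a bisection search at each of $91{,}601$ input distributions, checking the output in arbitrary precision, and controlling the remaining distributions with two continuity lemmas. The proof below needs only the values of a few elementary functions at two points, together with Table~\ref{tab:SC}. All of these values are displayed.

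\paragraph*{Ideas Taken from Earlier Work}
The use of superposition coding on pairs, with an auxiliary variable that singles out the pair $11$, is due to \cite{SSMG}. That paper also writes the LM rate as an entropy minus a cross-entropy. The closed-form maximization over the input distribution is the familiar step of the Arimoto--Blahut algorithm \cite{Ari,Bla}, and Chen \emph{et al.} \cite{Chen} use such a step in a locally convergent algorithm for $\CLM$. Lemma~\ref{lem:SC} is a convenient special case of the known dual form of the superposition coding rate \cite{SMG,SSMG}, and we prove it directly. The reverse channel in that lemma has the form of McFadden's nested logit model \cite{McF}.

\paragraph*{Choices of Parameters}
The new ingredients are the global bound in Section~\ref{sec:upper} and the parameters in Section~\ref{sec:SC}. In \cite{SSMG}, the input distribution on pairs is taken to be a product distribution. Ours is not; it is roughly $(0.583,0.150,0.150,0.117)$. This freedom gives enough extra rate that we can use round parameters and work to four decimal places.

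\section{Establishing Counter-Example \ref{ce:main}}\label{sec:proof}

\subsection{Auxiliary Lemmas}

Both rates will be expressed through a single function. For a reverse channel $V(x|y)$ with positive entries, define
\begin{equation}
 \ell(x)=-\sum_yW(y|x)\log V(x|y),\qquad S(V)=\sum_xe^{-\ell(x)}.
\end{equation}
With $Q_V(x)=e^{-\ell(x)}/S(V)$, every input distribution $Q$ satisfies
\begin{equation}
 H(Q)+\EE_{Q\times W}[\log V(X|Y)]=\log S(V)-D(Q\|Q_V).\label{eq:gibbs}
\end{equation}
The left-hand side therefore has maximum $\log S(V)$, attained at the full-support distribution $Q_V$. Given $s\ge0$ and a function $a$ on $\Xc$, we write $\mu(x,y)=q(x,y)^se^{a(x)}$.

\begin{lem}\label{lem:LM}
If $|\Xc|=2$, then $\CLM=\sup_{s\ge0,\,a}\log S(V_{s,a})$, where $V_{s,a}(x|y)=\mu(x,y)/\sum_{\bar x}\mu(\bar x,y)$.
\end{lem}
\begin{proof}
Since $\LM$ is non-negative and vanishes at point masses, we may restrict $Q$ to have full support. Replacing $a(x)$ by $a(x)-\log Q(x)$ turns the objective in \eqref{eq:LM} into the left-hand side of \eqref{eq:gibbs} with $V=V_{s,a}$. The claim follows by exchanging the suprema over $Q$ and $(s,a)$.
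\end{proof}

Superposition coding permits a larger family of reverse channels, in which one first selects a group of inputs and then an input within that group.

\begin{lem}\label{lem:SC}
For any DMC, fix $s\ge0$, a function $a$, a number $\rho\in[0,1]$, and a surjection $\phi:\Xc\to\Uc$. Define
\begin{equation}
 Z(u,y)=\sum_{x:\,\phi(x)=u}\mu(x,y),\qquad \Lambda(y)=\sum_uZ(u,y)^\rho,\qquad
 V(x|y)=\frac{Z(\phi(x),y)^\rho}{\Lambda(y)}\cdot\frac{\mu(x,y)}{Z(\phi(x),y)}.
\end{equation}
Then $\CSC\ge\log S(V)$.
\end{lem}
\begin{proof}
Let $X\sim Q_V$ and $U=\phi(X)$. Choose $R_1$ and then $R_0$ so that \eqref{eq:R1} and \eqref{eq:R0} hold with equality; both are non-negative. Since conditional entropy is at most cross-entropy, every $\Pt\in\mathcal{T}$ satisfies
\begin{align}
 I_{\Pt}(U;Y)&\ge J_0(\Pt):=H(U)+\EE_{\Pt}\big[\rho\log Z(U,Y)-\log\Lambda(Y)\big],\\
 I_{\Pt}(X;Y|U)&\ge J_1(\Pt):=H(X|U)+\EE_{\Pt}\big[\log\mu(X,Y)-\log Z(U,Y)\big].
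\end{align}
The constraints defining $\mathcal{T}$ give $\EE_{\Pt}[\log\mu]\ge\EE_P[\log\mu]$ and $\EE_{\Pt}[\log\Lambda]=\EE_P[\log\Lambda]$.

In \eqref{eq:R1}, the mean of $\log Z$ is also fixed, so $R_1\ge J_1(P)$. In the combination $J_0+\rho J_1$, the terms involving $Z$ cancel, so its minimum over $\mathcal{T}$ is attained at $P$. Using $[z]^+\ge\rho z$ in \eqref{eq:R0}, we obtain $R_0+\rho R_1\ge J_0(P)+\rho J_1(P)$. Adding $1-\rho$ times the inequality $R_1\ge J_1(P)$ yields
\begin{equation}
 R_0+R_1\ge J_0(P)+J_1(P)=H(X)+\EE_P[\log V(X|Y)]=\log S(V).\qedhere
\end{equation}
\end{proof}

\subsection{Establishing the Upper Bound in \eqref{eq:boundLM}}\label{sec:upper}

From now on, $W$ and $q$ are as in \eqref{eq:channel}. Define
\begin{equation}
 \gamma=\frac{\log2}{\log1.36}=2.2542493\ldots,\qquad k=0.1\gamma,\qquad b=0.2+k=0.4254249\ldots
\end{equation}
Write $v_y=V_{s,a}(1|y)$, so that $v_y/(1-v_y)=e^{a(1)-a(0)}q(1,y)^s$. Since $0.5=1.36^{-\gamma}$, the triples $(v_0,v_1,v_2)$ that arise are exactly those in $(0,1)^3$ with $v_2\ge v_0$ and
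\begin{equation}
 \frac{v_1}{1-v_1}\Big(\frac{v_2}{1-v_2}\Big)^{\gamma}=\Big(\frac{v_0}{1-v_0}\Big)^{1+\gamma}.\label{eq:odds}
\end{equation}
By Lemma~\ref{lem:LM}, $e^{\CLM}$ is the supremum over these triples of $S=A+B$, where
\begin{equation}
 A=(1-v_0)^{0.97}(1-v_1)^{0.03},\qquad B=v_0^{0.1}v_1^{0.1}v_2^{0.8}.
\end{equation}

\subsubsection{Reduction to One Variable}
Substituting for $v_1^{0.1}$ from \eqref{eq:odds} gives
\begin{equation}
 B=(1-v_1)^{0.1}\cdot v_2^{0.8-k}(1-v_2)^{k}\cdot v_0^{b}(1-v_0)^{0.1-b}.
\end{equation}
The middle factor is largest at $v_2=v^*:=1-k/0.8=0.7182188\ldots$, where it equals $K:=(v^*)^{0.8-k}(1-v^*)^k=0.6214485\ldots$. Setting
\begin{equation}
 f(t)=(1-t)^{0.97},\qquad g(t)=Kt^b(1-t)^{0.1-b},
\end{equation}
we thus have
\begin{equation}
 A=(1-v_1)^{0.03}f(v_0),\qquad B\le(1-v_1)^{0.1}g(v_0),\quad\text{with equality if }v_2=v^*.\label{eq:AB}
\end{equation}

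Since $g$ is unbounded near $1$, we need a second bound on $B$. Let $p$ and $p'$ be the geometric means of $(v_1,v_2)$ and $(1-v_1,1-v_2)$ respectively, with weights proportional to $(1,\gamma)$. Then $p/p'=v_0/(1-v_0)$ by \eqref{eq:odds}, and $p+p'\le1$ by the AM--GM inequality, so $p\le v_0$. As $k<0.8$, it follows that $B\le v_0^{0.1}v_1^{0.1}v_2^k=v_0^{0.1}p^{0.1+k}\le v_0^b$. Hence
\begin{equation}
 S\le f(v_0)+\min\{g(v_0),v_0^b\}.\label{eq:onevar}
\end{equation}

\subsubsection{Two Tangent Lines}
Direct differentiation gives
\begin{equation}
 \frac{g'(t)}{g(t)}=\frac{b-0.1t}{t(1-t)},\qquad
 \frac{g''(t)}{g(t)}=\frac{-b(1-b)+1.8bt-0.09t^2}{t^2(1-t)^2}.\label{eq:deriv}
\end{equation}
At the point $t_0=0.13712$ we have, with an error below $10^{-7}$ in each value,
\begin{equation}
 \begin{aligned}
 f(t_0)&=0.8667062,&\qquad f'(t_0)&=-0.9743012,\\
 g(t_0)&=0.2799946,&\qquad g'(t_0)&=\phantom{-}0.9743006.
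 \end{aligned}\label{eq:values}
\end{equation}
The concave function $f$ lies below its tangent at $t_0$. We claim that $\min\{g(t),t^b\}$ lies below the tangent $T(t)=g(t_0)+g'(t_0)(t-t_0)$ throughout $(0,1)$. To see this, take $t_1=0.768$, where
\begin{equation}
 g(t_1)=0.8935\ldots,\qquad t_1^b=0.8937\ldots,\qquad T(t_1)=0.8946\ldots
\end{equation}
The last numerator in \eqref{eq:deriv} is increasing on $[0,1]$, negative at $t_0$, and positive at $t_1$. Let $t_*\in(t_0,t_1)$ be its zero.
\begin{itemize}
\item On $(0,t_*]$, the function $g$ is concave, so $g\le T$.
\item On $[t_*,t_1]$, the function $g$ is convex and $g\le T$ at both endpoints, so $g\le T$.
\item On $[t_1,1)$, the slope of $t^b$ is at most $b/t_1<0.56<g'(t_0)$. Since $t_1^b<T(t_1)$, we have $t^b\le T(t)$.
\end{itemize}
This proves the claim. The slopes of the two tangents almost cancel, and \eqref{eq:onevar} and \eqref{eq:values} give
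\begin{equation}
 S\le f(t_0)+g(t_0)+|f'(t_0)+g'(t_0)|\le1.1467018<e^{0.136890}=1.1467020\ldots
\end{equation}
for every admissible triple. Therefore $\CLM\le0.136890$.

\subsection{Establishing the Lower Bound in \eqref{eq:boundLM}}

The same point gives the lower bound. Take $v_0=t_0$ and $v_2=v^*>t_0$, and determine $v_1$ from \eqref{eq:odds}. Its odds are
\begin{equation}
 \xi:=\frac{v_1}{1-v_1}=\Big(\frac{t_0}{1-t_0}\Big)^{1+\gamma}\Big(\frac{1-v^*}{v^*}\Big)^{\gamma}=0.000305\ldots
\end{equation}
For $\theta>0$ we have $(1-v_1)^\theta=(1+\xi)^{-\theta}\ge1-\theta\xi$. The equality case of \eqref{eq:AB}, together with \eqref{eq:values}, gives
\begin{align}
 S&\ge f(t_0)+g(t_0)-\xi\big(0.03f(t_0)+0.1g(t_0)\big)\nonumber\\
  &\ge1.1467006-0.00031\times0.0541>1.1466838>e^{0.136874}=1.1466836\ldots
\end{align}
Therefore $\CLM\ge0.136874$.

\subsection{Establishing the Lower Bound in \eqref{eq:boundSC}}\label{sec:SC}

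\subsubsection{Choice of Reverse Channel}
We apply Lemma~\ref{lem:SC} to the product channel, whose inputs are ordered as $00,01,10,11$. Let $\phi(11)=1$ and $\phi(x)=0$ otherwise, and choose
\begin{equation}
 \rho=\tfrac12,\qquad 1.36^s=25,\qquad e^{a}=\big(9,\,1,\,1,\,\tfrac1{16}\big).
\end{equation}
The function $r(y)=q(1,y)^s$ takes the values $1,\epsilon,25$ at $y=0,1,2$, where $\epsilon=25^{-\gamma}<0.00071$. For an output pair $(y_1,y_2)$, write $r_i=r(y_i)$ and
\begin{equation}
 Z=9+r_1+r_2,\qquad \Lambda=\sqrt Z+\tfrac14\sqrt{r_1r_2},\qquad N=\Lambda\sqrt Z.
\end{equation}
The reverse channel of Lemma~\ref{lem:SC} is then
\begin{equation}
 V(\,\cdot\,|y_1y_2)=\Big(\frac9N,\ \frac{r_2}N,\ \frac{r_1}N,\ \frac{\sqrt{r_1r_2}}{4\Lambda}\Big).
\end{equation}

\begin{table}[t]
\centering
\caption{The six unordered output pairs. The logarithms are increasing in $\epsilon$; they are evaluated at $\epsilon=0.00071$ and rounded up.}
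\label{tab:SC}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccccc}
\hline
$\{y_1,y_2\}$&$\{0,0\}$&$\{0,1\}$&$\{1,1\}$&$\{0,2\}$&$\{1,2\}$&$\{2,2\}$\\
\hline
$Z$&$11$&$10+\epsilon$&$9+2\epsilon$&$35$&$34+\epsilon$&$59$\\
$\sqrt{r_1r_2}$&$1$&$\sqrt\epsilon$&$\epsilon$&$5$&$5\sqrt\epsilon$&$25$\\
$\log\Lambda\le$&$1.2717$&$1.1535$&$1.0988$&$1.9694$&$1.7689$&$2.6342$\\
$\log N\le$&$2.4706$&$2.3048$&$2.1975$&$3.7471$&$3.5321$&not needed\\
\hline
Probability given $00$&$0.9409$&$0.0582$&$0.0009$&$0$&$0$&$0$\\
Probability given $01$ or $10$&$0.097$&$0.1$&$0.003$&$0.776$&$0.024$&$0$\\
Probability given $11$&$0.01$&$0.02$&$0.01$&$0.16$&$0.16$&$0.64$\\
\hline
\end{tabular}
\end{table}

\subsubsection{Evaluation of the Rate}
For one use of $W$ with input $1$, the mean of $\log r(Y)$ is $\lambda=(0.8-k)\log25>1.8494$. The quantities $\Lambda$ and $N$ depend only on the unordered pair $\{y_1,y_2\}$, and are listed in Table~\ref{tab:SC}. Averaging the entries of the table, and using $\log9>2.1972$ and $\log4<1.3863$, we find
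\begin{alignat}{2}
 \ell(00)&=\EE[\log N\,|\,00]-\log9&&<0.2636,\\
 \ell(01)=\ell(10)&=\EE[\log N\,|\,01]-\lambda&&<1.6199,\\
 \ell(11)&=\EE[\log\Lambda\,|\,11]+\log4-\lambda&&<1.8677.
\end{alignat}
Consequently,
\begin{equation}
 S(V)>0.7682+2\times0.1979+0.1544=1.3184>e^{0.2764}=1.31837\ldots
\end{equation}
Lemma~\ref{lem:SC} gives $2\CSC^{(2)}\ge0.2764$, which is \eqref{eq:boundSC}. Since $\CM\ge\CSC^{(2)}\ge0.1382>0.136890\ge\CLM$, the proof of Counter-Example~\ref{ce:main} is complete.

\section{Conclusion and Discussion}

We have obtained the counter-example of \cite{SSMG} by comparing the function $S(V)$ on two families of reverse channels. For the LM rate, the family has two parameters. The near-optimal value of $V(1|1)$ is so small that dropping the factors $1-V(1|1)$ costs less than $2\times10^{-5}$ nats, and what remains can be handled by one-variable calculus. For superposition coding, one member of the larger family suffices.

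The argument still compares explicit numbers, and it does not determine $\CM$ for this channel. It would be interesting to characterize the binary-input channels and metrics for which the reverse channels of Lemma~\ref{lem:SC}, applied to a product channel, improve on those of Lemma~\ref{lem:LM}.

\end{document}
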